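\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}

\title[Mixed fewnomial bounds]{Mixed fewnomial bounds that are polynomial
 in the longest equation and have subquadratic exponent in the others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Consider $n$ polynomials in $n$ variables, the $i$th having $l_i+2$ terms,
 and put $k=l_1+\dotsb+l_{n-1}$.
 We show that they have at most $2^{O(k^2/\log k)}(l_n+2)^{2k+1}$
 non-degenerate common zeros in the real torus.
 We also give explicit bounds which are smaller than the completely mixed
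 bounds of Bihan and Sottile for every choice of the $l_i$, and we show that
 systems of trinomials are as hard to bound as arbitrary systems.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Khovanskii~\cite{Kh} extended Descartes' bound to several variables: the number of
non-degenerate positive solutions of $n$ equations in $n$ unknowns with $l{+}n{+}1$
monomials is bounded in terms of $n$ and $l$ alone.
Bihan and Sottile~\cite{BS07} lowered his bound to $\frac{e^2+3}{4}2^{\binom l2}n^l$.
Recently Wang and Wang~\cite{WW} reduced the constant to $\frac32$, and
Bihan~\cite{B1} gave refinements that depend on signs.
The exponent in these general bounds is quadratic in $l$, while the constructions
of~\cite{B2,WW} have $\binom{n+l}{n}$ positive solutions.

One may instead count the terms of each equation separately.
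Let $n\geq2$ and consider a real system
\begin{equation}\label{Eq:system}
  g_1(x_1,\dotsc,x_n)\ =\ \dotsb\ =\ g_n(x_1,\dotsc,x_n)\ =\ 0
\end{equation}
in which $g_i$ has $l_i+2$ terms, with $l_i\geq 1$ and $l:=l_1+\dotsb+l_n$.
When the $g_i$ share only a constant term, Bihan and Sottile~\cite{BS11} bounded the
numbers of non-degenerate positive and non-zero real solutions by
\begin{equation}\label{Eq:BS}
  \tfrac{e^2+3}{4}\,2^{\binom l2}\tbinom{l}{l_1,\dotsc,l_n}
  \qquad\mbox{and}\qquad
  \tfrac{e^4+3}{4}\,2^{\binom l2}\tbinom{l}{l_1,\dotsc,l_n}\,.
\end{equation}
The second bound is for systems of {\sl odd index}: once each $g_i$ is divided by one of
its terms, the exponents generate a subgroup of odd index in $\Z^n$.

Much more is known for a trinomial and an $m$-nomial in two variables.
Li, Rojas, and Wang~\cite{LRW} obtained the bound $2^m-2$, and the sharp bound $5$ for $m=3$.
Koiran, Portier, and Tavenas~\cite{KPT1} used Wronskians to reach $O(m^3)$, with later
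refinements in~\cite{ET,MR}.
They also gave a polynomial bound when the trinomial is replaced by a polynomial of
small degree~\cite{KPT2}.
These arguments count zeros on an algebraic curve of bounded degree.
The curve defined by $n{-}1$ of the equations~\eqref{Eq:system} is in general not of this kind.

We number the equations so that $l_n$ is the largest of the $l_i$, and set
\[
   m\ :=\ l_n+2\qquad\mbox{and}\qquad k\ :=\ l_1+\dotsb+l_{n-1}\ =\ l-l_n\,.
\]
We make no assumption about which monomials the equations share.
Real exponents are allowed whenever only positive solutions are counted.

\begin{theorem}\label{T:main}
 There is an absolute constant $c$ such that the system~\eqref{Eq:system} has at most
\[
    2^{\,c\,k^2/\log(k+1)}\cdot m^{2k+1}
\]
 non-degenerate solutions in $(\R^\times)^n$.
\end{theorem}

This improves~\eqref{Eq:BS} in two ways.
The longest equation no longer contributes to the exponent of $2$, and the contribution of the
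others is subquadratic.
Thus the bound is polynomial in $l$ when $k$ is fixed, it is $2^{O(l)}$ when
$k=O(\sqrt{l\log l})$, and it is $2^{O(l^2/\log l)}$ in all cases.

The logarithmic saving matters only for large $k$, so we also give an explicit version.
Write $\mu:=\binom{k}{l_1,\dotsc,l_{n-1}}$ and
\[
  B(h)\ :=\ \mu\,(m-1)\Bigl(\tfrac{m^2-2m+3}{3}+h\Bigr)
    \prod_{j=0}^{k-2}\Bigl(2^j\bigl(\tbinom m2+1\bigr)+h\Bigr)\,.
\]

\begin{theorem}\label{T:explicit}
 The system~\eqref{Eq:system} has at most $B(m/2)$ non-degenerate positive solutions.
 If it has odd index, then it has at most $2^{\min(n,m-1)}B(m)$ non-degenerate solutions
 in $(\R^\times)^n$.
 For all $l_1,\dotsc,l_n$, these numbers are strictly smaller than the respective
 bounds~\eqref{Eq:BS}.
\end{theorem}

For $(l_1,\dotsc,l_n)=(1,1,1)$, $(2,2)$, and $(2,8)$, the bound on positive solutions drops
from $124$, $997$, and about $4\cdot10^{15}$ to $77$, $153$, and $14994$.
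For $k=1$ it has the same order $m^3$ as the bounds of~\cite{ET,KPT1,MR}, and we claim no
improvement on those.

One would like a bound of the form $2^{O(l\log l)}$, or even $2^{O(l)}$, for all $l_i$.
We do not prove this.
Our last result shows that already the case $l_1=\dotsb=l_n=1$ is equivalent to the same
question for arbitrary fewnomial systems.

\begin{theorem}\label{T:universal}
 If a square system with $N{+}1$ distinct monomials has $M$ non-degenerate positive solutions,
 then some system of $N$ trinomials in $N$ variables, sharing only a constant term, has at
 least $M$ non-degenerate positive solutions.
\end{theorem}

To prove Theorems~\ref{T:main} and~\ref{T:explicit}, we apply Gale duality~\cite{BS07,BS08}
to the first $n{-}1$ equations only, which gives a transcendental curve in $\R^k$.
We eliminate $g_n$ along this curve by the Wronskian method of~\cite{KPT1,VP}.
The Wronskians turn out to be polynomials on $\R^k$, so only $k{-}1$ applications of the
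Khovanskii--Rolle Theorem remain.
Estimating their Jacobians as in~\cite{BS11} gives Theorem~\ref{T:explicit}.

Theorem~\ref{T:main} needs more.
The degrees of the Jacobians double at each step, so B\'ezout's Theorem gives a quadratic
exponent.
We show that most of each doubling comes from polynomials in a small set of derivatives,
and that these have little effect on intersection numbers.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wronskians on a Gale dual curve}

Take variables $z_{i,j}$ for $1\leq i<n$ and $0\leq j\leq l_i+1$, and let
\[
  \calM\ :=\ \Bigl\{z\ \Big|\ z_{i,0}=1,\ \ \sum_j z_{i,j}=0,\ \mbox{ and }\
       z_{i,j}\in\R^\times\ \mbox{ for all }i,j\Bigr\}\,.
\]
This is an open subset of $\R^k$, whose coordinates are the blocks
$(z_{i,1},\dotsc,z_{i,l_i})$.
Fixing the signs of all the $z_{i,j}$ defines a {\sl chamber}.
A polynomial has {\sl multidegree $d$} if its degree in each block is at most $d$.
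A {\sl master function} is a function $\alpha_0+\sum\alpha_{i,j}\log|z_{i,j}|$ with real
coefficients.

Let $\Omega$ be either a chamber or all of $\calM$.
Write $\calN_\Omega(d)$ for the supremum of the number of non-degenerate solutions in
$\Omega$ of a system
\begin{equation}\label{Eq:Gale}
   F\ =\ \phi_1\ =\ \dotsb\ =\ \phi_{k-1}\ =\ 0\,,
\end{equation}
where $F$ has multidegree $d$ and the $\phi_j$ are master functions.

For $R>1$, the inequalities $|z_{i,j}|\leq R|z_{i,j+1}|$, with $j$ read modulo $l_i+2$,
define a compact set $K_R\subset\calM$.
The interiors of these sets exhaust $\calM$.
The boundary of $K_R$ lies on the {\sl walls} $z_{i,j}=\pm Rz_{i,j+1}$.
Given $R$, a curve $\Gamma\subset\calM$ defined by the vanishing of $k{-}1$ functions is
{\sl regular} if $0$ is a regular value of the corresponding map, both on $\calM$ and on each
wall.
By Sard's Theorem, this may be achieved by perturbing the constant terms.
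For such a curve set
\[
   b_\Omega(\Gamma)\ :=\ \frac12\sum_{\text{walls }H}\#(\Gamma\cap H\cap\Omega)\,.
\]
A component of $\Gamma\cap K_R\cap\Omega$ which meets the interior of $K_R$ is a circle or an
arc with both endpoints on walls.
There are at most $b_\Omega(\Gamma)$ such arcs.

\subsection{Reduction to one polynomial on a curve}

On each orthant of $(\R^\times)^n$ we use the coordinates $u=(\log|x_1|,\dotsc,\log|x_n|)$.
After dividing each $g_i$ with $i<n$ by one of its terms, we have
\begin{equation}\label{Eq:terms}
   g_i\ =\ \sum_{j=0}^{l_i+1}z_{i,j}\,,\qquad\mbox{where}\quad z_{i,0}=1
   \quad\mbox{and}\quad z_{i,j}=c_{i,j}\,e^{w_{i,j}\cdot u}\ \mbox{ for }j\geq1\,.
\end{equation}
Likewise $g_n$ is a linear combination, with non-zero coefficients, of functions
$E_j=e^{a_j\cdot u}$ for $j=1,\dotsc,m$.
Only the signs of the coefficients depend on the orthant.
The signs of the $c_{i,j}$ assign a chamber to each orthant that contains a solution.

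\begin{theorem}\label{T:reduction}
 Let $S$ be a finite set of non-degenerate solutions of~\eqref{Eq:system}.
 Suppose that the chambers of the orthants meeting $S$ lie in $\Omega$, and that at most
 $\tau$ of these orthants have the same chamber.
 Then, for some $R$ and some regular curve $\Gamma$ defined by master functions,
\[
  \#S\ \leq\ \tau\Bigl((m{-}1)\,b_\Omega(\Gamma)
    +\calN_\Omega\bigl(\tbinom m2\bigr)+\calN_\Omega\bigl(\tbinom{m-1}2\bigr)
    +2\sum_{j=2}^{m-2}\calN_\Omega\bigl(\tbinom j2\bigr)\Bigr)\,.
\]
\end{theorem}

\begin{proof}
 We regard the exponents as real vectors.
 The solutions in $S$ survive small changes of the exponents and of the $|c_{i,j}|$, which we
 make simultaneously in all orthants.
 So we may assume that the $k{+}n{-}1$ vectors $w_{i,j}$ span $\R^n$.
 Choose a basis $\alpha^{(1)},\dotsc,\alpha^{(k-1)}$ of the linear relations among them, and
 let $\Gamma\subset\calM$ be defined by the master functions
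\[
   \phi_\nu\ :=\ \sum_{i,j}\alpha^{(\nu)}_{i,j}\log|z_{i,j}/c_{i,j}|
   \qquad\mbox{for }\nu=1,\dotsc,k{-}1\,.
\]
 For each orthant, the map $u\mapsto z$ of~\eqref{Eq:terms} is a diffeomorphism from $\R^n$
 onto the zero set of the $\phi_\nu$ in an orthant of $\R^{k+n-1}$.
 It identifies the curve $g_1=\dotsb=g_{n-1}=0$ with the part of $\Gamma$ in the
 corresponding chamber.

 Choose $R$ so that the image of $S$ is interior to $K_R$, and perturb the $|c_{i,j}|$ to make
 $\Gamma$ regular.
 Then the zero set of the $\phi_\nu$ is transverse to $\calM$, so the gradients of
 $g_1,\dotsc,g_{n-1}$ are independent along their curve.
 Let $C$ be the union of the components of $\Gamma\cap K_R$ that meet the image of $S$.

 The derivation $\xi f:=\det\Jac_u(g_1,\dotsc,g_{n-1},f)$ is a nowhere vanishing tangent
 vector field on the curve.
 Its coefficient vector $v(z)$ has multidegree $1$, and
 $\xi z_{i,j}=(w_{i,j}\cdot v)\,z_{i,j}$.
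 By induction, $e^{-a\cdot u}\,\xi^j e^{a\cdot u}$ is a polynomial in $a$ and $z$ which does not
 depend on the orthant.
 It has multidegree $j$ in $z$, and its leading form in $a$ is $(a\cdot v)^j$.
 Hence the Wronskians with respect to $\xi$ factor as
\[
    V_j\ :=\ \Wr(E_1,\dotsc,E_j)\ =\ E_1\dotsb E_j\cdot W_j(z)\,,
\]
 where $W_j$ has multidegree $\binom j2$ and $W_0=W_1=1$.
 The leading form of $W_j$ in $a_1,\dotsc,a_j$ is the Vandermonde product
 $\prod_{i<i'}\bigl((a_{i'}-a_i)\cdot v(z)\bigr)$, and $v\neq0$ on $C$.
 After perturbing the $a_j$, no $W_j$ vanishes identically on a component of $C$.
 For small $\epsilon>0$, each zero of $W_j$ on $C$ then gives two nearby simple solutions of
 $|W_j|=\epsilon$ on $\Gamma\cap\Omega$.
 These are zeros of $W_j-\epsilon$ or of $W_j+\epsilon$.
 Therefore $W_j$ has at most $\calN_\Omega(\binom j2)$ zeros on $C$.

 Now fix an orthant meeting $S$.
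 Let $C'$ be the part of $C$ in its chamber, let $A$ be the number of arcs in $C'$, and let
 $Z(f)$ be the number of distinct zeros of $f$ on $C'$.
 Put $f_j:=\Wr(E_1,\dotsc,E_j,g_n)$, so that $f_0=g_n$ and $f_{m-1}$ is a non-zero constant
 multiple of $V_m$.
 Jacobi's identity for Wronskians states that
\[
    V_j\,\xi f_{j-1}-f_{j-1}\,\xi V_j\ =\ V_{j-1}f_j\,.
\]
 Thus $V_{j-1}f_j$ vanishes at the common zeros of $f_{j-1}$ and $V_j$.
 Where $V_j\neq0$, it vanishes at the critical points of $f_{j-1}/V_j$.
 Deleting the zeros of $V_j$ from $C'$ leaves some circles and at most $A+Z(V_j)$ intervals.
 Rolle's Theorem on each of them gives
\[
    Z(f_{j-1})\ \leq\ A+Z(W_j)+Z(W_{j-1})+Z(f_j)\,.
\]
 Combining these inequalities for $j=1,\dotsc,m{-}1$, we obtain
\[
    Z(g_n)\ \leq\ (m{-}1)A+Z(W_m)+Z(W_{m-1})+2\sum_{j=2}^{m-2}Z(W_j)\,.
\]
 The theorem follows by summing over the orthants, as each component of $C$ is used at most
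 $\tau$ times.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems~\ref{T:main} and~\ref{T:explicit}}

We state two estimates for systems on $\calM$, deduce the theorems from them, and prove the
estimates afterwards.

\begin{theorem}\label{T:subquadratic}
 There is an absolute constant $c'$ such that, for all $d\geq1$,
\[
   \calN_\calM(d)\ \leq\ 2^{\,c'k^2/\log(k+1)}\,d^k\,.
\]
\end{theorem}

\begin{lemma}\label{L:explicit}
 Let $h=m/2$ if $\Omega$ is a chamber and $h=m$ if $\Omega=\calM$.
 Let $F_1,\dotsc,F_{k-q}$ have multidegrees $d_1,\dotsc,d_{k-q}\geq1$, and let
 $\phi_1,\dotsc,\phi_q$ be master functions.
 Put $D:=\prod d_i$ and $\sigma:=1+\sum d_i$.
 \begin{enumerate}
  \item These $k$ functions have at most $\mu D\prod_{j=0}^{q-1}(2^j\sigma+h)$
        non-degenerate common zeros in $\Omega$.
  \item If $q\geq1$ and the functions other than $\phi_q$ define a regular curve $\Gamma$, then
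        $b_\Omega(\Gamma)\leq h\mu D\prod_{j=0}^{q-2}(2^j\sigma+h)$.
 \end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 Apply Theorem~\ref{T:reduction} with $\Omega=\calM$ and $\tau=2^n\leq 2^{k+1}$.
 There are at most $2\sum_{i<n}(l_i+2)\leq 6k$ walls, each defined by a polynomial of
 multidegree $1$, so $b_\calM(\Gamma)\leq 3k\,\calN_\calM(1)$.
 By Theorem~\ref{T:subquadratic}, the number of solutions is at most
\[
   2^{k+1}\cdot 2^{\,c'k^2/\log(k+1)}\bigl(3km+2m\cdot m^{2k}\bigr)\,,
\]
 which has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:explicit}]
 Put $\sigma:=\binom m2+1$ and $P:=\mu\prod_{j=0}^{k-2}(2^j\sigma+h)$.
 Lemma~\ref{L:explicit} gives $b_\Omega(\Gamma)\leq hP$, and $\calN_\Omega(d)\leq dP$ for
 $d\leq\binom m2$.
 Since
\[
   \tbinom m2+\tbinom{m-1}2+2\sum_{j=2}^{m-2}\tbinom j2\ =\ (m-1)\,\tfrac{m^2-2m+3}{3}\,,
\]
 Theorem~\ref{T:reduction} gives the bound $\tau B(h)$.
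 For positive solutions, $\Omega$ is a chamber and $\tau=1$.
 For a system of odd index, an orthant is determined by its chamber and the signs of the
 $m{-}1$ ratios of the terms of $g_n$ to its first term.
 So we may take $\tau=2^{\min(n,m-1)}$.

 For the comparison with~\eqref{Eq:BS}, fix $m$ and $h$, and let $\rho_k$ be $B(h)$ divided by
 $2^{\binom l2}\binom{l}{l_1,\dotsc,l_n}=2^{\binom l2}\binom lk\mu$, where $l=k+m-2$.
 Then
\[
   \rho_1\ =\ 2^{-\binom{m-1}2}\Bigl(\tfrac{m^2-2m+3}{3}+h\Bigr)
   \qquad\mbox{and}\qquad
   \frac{\rho_{k+1}}{\rho_k}\ =\ \frac{2^{k-1}\sigma+h}{2^l+2^l\,\frac{m-2}{k+1}}\,.
\]
 As $\sigma\leq 2^{m-1}$, the quotient is at most $1$ whenever $h\leq 2^l\frac{m-2}{k+1}$.
 This fails only for $h=m=3$ and $k=1,2$, where the quotients are $\frac76$ and $\frac{33}{32}$.
 For $h=m/2$ we get $\rho_k\leq\rho_1\leq\frac74<\frac{e^2+3}{4}$.
 For $h=m$ we have $2^{m-1}\rho_1\leq10$, and so $2^{m-1}\rho_k<13<\frac{e^4+3}{4}$.
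\end{proof}

We prove Lemma~\ref{L:explicit} in Section~\ref{S:explicit}.
In Section~\ref{S:Jacobians} we reduce Theorem~\ref{T:subquadratic} to two lemmas, which are
proved in Sections~\ref{S:step} and~\ref{S:base}.

\subsection{Proof of Lemma~\ref{L:explicit}}\label{S:explicit}

We use induction on $q$, simultaneously for all block sizes $0\leq l_i\leq m-2$.
A block with $l_i=0$ is a point and may be discarded.
For $q=0$, statement (1) is the multihomogeneous B\'ezout Theorem.
Suppose that (1) holds for $q{-}1$.

On a wall $z_{i,j}=\pm Rz_{i,j+1}$, replace these two variables by their sum, and rescale the
block by a constant if one of them was $z_{i,0}$.
This identifies the wall with the space $\calM$ in which $l_i$ is lowered by $1$.
Multidegrees and master functions are preserved, chambers restrict to chambers, and $\mu$
becomes $\mu l_i/k$.
At most $2h$ walls of each block meet $\Omega$, and $\sum_{i<n} l_i/k=1$.
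Applying (1) for $q{-}1$ on every wall proves (2) for $q$.

Let $\Pi:=\prod_{i}\prod_{j\geq1}z_{i,j}$ and
$J:=\Pi\det\Jac(F_1,\dotsc,F_{k-q},\phi_1,\dotsc,\phi_q)$.
Then $J$ is a polynomial of multidegree $\sigma$, as in~\cite[Theorem~10]{BS11}.
Indeed, the form $dF_1\wedge\dotsb\wedge d\phi_q=J\,dz/\Pi$ is $F_1\dotsb F_{k-q}$ times a
wedge product of logarithmic differentials.
So it has at most simple poles along the hyperplanes $z_{i,j}=0$.
It has a pole of order at most $\sigma$ along the hyperplane at infinity of each block, where
$dz/\Pi$ has neither a zero nor a pole.

Now take finitely many non-degenerate common zeros in $\Omega$, and choose $R$ so that they are
interior to $K_R$.
Perturb the constant terms so that $\Gamma$ is regular and all zeros of $\phi_q$ on $\Gamma$
are simple.
Along each circle or arc of $\Gamma\cap K_R$, the signs of $J$ at the zeros of $\phi_q$ alternate.
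Hence, for small general $\epsilon$, the polynomial $J-\epsilon$ has a simple zero between any
two consecutive ones.
Replacing $\phi_q$ by $J-\epsilon$ thus loses at most one solution for each arc, and it changes
$(q,D,\sigma)$ to $(q{-}1,\sigma D,2\sigma)$.
So the number of zeros we started with is at most
\[
  \sigma\mu D\prod_{j=1}^{q-1}(2^j\sigma+h)\ +\ h\mu D\prod_{j=0}^{q-2}(2^j\sigma+h)
  \ \leq\ \mu D\prod_{j=0}^{q-1}(2^j\sigma+h)\,.
\]
This proves (1) for $q$.\qed

\subsection{Iterated Jacobians and the proof of Theorem~\ref{T:subquadratic}}\label{S:Jacobians}

Fix a system~\eqref{Eq:Gale} with at least one non-degenerate solution.
We add a variable $s$ to make all curves compact, and work on $\calM\times\R\subset\R^N$, where
$N:=k+1$.
Put
\[
   Q_1:=s^2+\sum_{i,j}(z_{i,j}^2+z_{i,j}^{-2})\,,\qquad Q_2:=F\,,\qquad
   y_b:=\phi_{b-2}\quad(3\leq b\leq N)\,.
\]
For $p=2,\dotsc,N$ define recursively
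\[
   \Phi_p\ :=\ (Q_1,\dotsc,Q_p,\,y_{p+1},\dotsc,y_N)
   \qquad\mbox{and}\qquad Q_{p+1}\ :=\ \det\Jac\Phi_p\,.
\]
All the $Q_p$ are rational functions without poles on $\calM\times\R$.
Let $\nu_p$ be the supremum, over $\gamma\in\R^N$, of the number of non-degenerate solutions of
$\Phi_p=\gamma$.
Any finite set of non-degenerate solutions of~\eqref{Eq:Gale} lifts to a high level set of
$Q_1$, so it suffices to bound $\nu_2$.

The Khovanskii--Rolle argument gives $\nu_p\leq\nu_{p+1}$ for $p<N$.
Indeed, we may perturb $\gamma$ so that it is a regular value of $\Phi_p$, and so that the
equations other than $y_{p+1}=\gamma_{p+1}$ transversally cut out a curve.
This curve is compact because $Q_1$ is proper.
On each of its circles the signs of $Q_{p+1}$ at the solutions alternate.
So for small general $\epsilon$, the equation $Q_{p+1}=\epsilon$ has at least as many simple
solutions on the curve.
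In particular every $\nu_p$ is positive, and no $Q_{p+1}$ is identically zero.

We bound $\nu_N$ with the intersection index of Kaveh and Khovanskii~\cite{KK}.
Let $L_1,\dotsc,L_N$ be non-zero finite-dimensional spaces of rational functions on $\C^N$.
Their index $[L_1,\dotsc,L_N]$ is the number of common zeros of general elements of the $L_i$,
away from the poles and base points of these spaces.
Write $LL'$ for the span of all products of an element of $L$ and an element of $L'$.
By~\cite{KK}, the index is symmetric, monotone under inclusion, and additive:
\[
   [LL',L_2,\dotsc,L_N]\ =\ [L,L_2,\dotsc,L_N]+[L',L_2,\dotsc,L_N]\,.
\]
In particular, it does not change when a space is multiplied by a non-zero rational function.
We write $L^j$ for a power of $L$, and $j*L$ for $j$ entries equal to $L$.
Let $P_i$ be the span of $1$ and $Q_i$.
Non-degenerate solutions persist when $\gamma$ is moved to a general point of $\C^N$, so
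$\nu_N\leq[P_1,\dotsc,P_N]$.

Fix a real number $r>0$ and set
\[
   \lambda\ :=\ 1+1/r\qquad\mbox{and}\qquad \omega_p\ :=\ (r+1)\,\lambda^{2(N-p)}\,.
\]
Let $2\leq p<N$.
Where $Q_{p+1}\neq0$, the components of $\Phi_p$ are local coordinates.
For $b>p$, let $\delta_{p,b}$ be the partial derivative with respect to $y_b$ in these
coordinates.
These derivations commute.
They preserve rational functions, because
\begin{equation}\label{Eq:Cramer}
   Q_{p+1}\cdot\delta_{p,b}G\ =\ \det\Jac(\Phi_p\mbox{ with $y_b$ replaced by }G)\,.
\end{equation}
For a multi-index $\beta=(\beta_{p+1},\dotsc,\beta_N)$, put
\[
   T_p^\beta\ :=\ \Bigl(\prod_{b>p}\delta_{p,b}^{\beta_b}\Bigr)Q_{p+1}\,,\qquad
   \ord\beta\ :=\ \sum_{b>p}\beta_b\,,\qquad
   |\beta|_p\ :=\ \sum_{b>p}\beta_b\,\lambda^{b-p-1}\,.
\]
Note that $\ord\beta\leq|\beta|_p$.
We give $T_p^\beta$ the {\sl weight} $\max(1,|\beta|_p)$.
Let $L_p$ be the span of all products of the $T_p^\beta$ of total weight at most $\omega_p$,
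including the empty product.
Then $P_{p+1}\subset L_p$.
Set
\[
   I_p\ :=\ [P_1,\dotsc,P_p,\ (N{-}p)*L_p]\qquad\mbox{for }2\leq p\leq N\,,
\]
so that $I_N=[P_1,\dotsc,P_N]\geq\nu_2$.

\begin{lemma}\label{L:step}
 For $2\leq p<N$ we have $I_{p+1}\leq\bigl(1+8(r{+}1)N\bigr)^{e^{2r+2}}I_p$.
\end{lemma}

\begin{lemma}\label{L:base}
 We have $I_2\leq 2kd\,(12kd\,\omega_2)^{k-1}(2k+1)^{k+1}$.
\end{lemma}

Take $r=\frac14\log(k+1)$, with the natural logarithm.
Then $e^{2r+2}=e^2\sqrt{k+1}$ and $\omega_2\leq(r+1)e^{2k/r}$.
Applying Lemma~\ref{L:step} $k{-}1$ times and then Lemma~\ref{L:base} gives
\[
   \log\frac{\nu_2}{d^k}\ \leq\ \frac{8k^2}{\log(k+1)}+O\bigl(k^{3/2}\log(k+1)\bigr)\,,
\]
with an absolute implied constant.
This proves Theorem~\ref{T:subquadratic}.\qed

\subsection{Proof of Lemma~\ref{L:step}}\label{S:step}

If $p=N{-}1$, then $I_N\leq I_{N-1}$ because $P_N\subset L_{N-1}$.
Suppose that $p\leq N{-}2$.
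We abbreviate $T_p^\beta$, $|\beta|_p$, $\delta_{p,b}$, $\delta_{p+1,b}$, and $\omega_{p+1}$ to
$T^\beta$, $|\beta|$, $\delta_b$, $\delta'_b$, and $\omega$.

Call $T^\beta$ {\sl light} if $|\beta|\leq r+1$, and {\sl heavy} otherwise.
Let $\ell$ be the number of light multi-indices.
We have $\lambda^j\geq1+j/r$ and $\sum_{j\geq0}e^{-j/r}\leq r+1$, and
$-\log(1-x)\leq 2x$ for $0\leq x\leq 1/e$.
Therefore
\begin{equation}\label{Eq:light}
  \ell\ \leq\ \sum_\beta e^{r+1-|\beta|}
  \ \leq\ e^{r+1}\prod_{j\geq0}\bigl(1-e^{-1-j/r}\bigr)^{-1}\ \leq\ e^{2r+2}\,.
\end{equation}
Let $\Lambda$ be the span of all products of at most $4\omega$ light derivatives.
As $\omega\geq r+1$, we have $\lfloor\omega/(r+1)\rfloor\geq\omega/(2r+2)$.
Any product of at most $\lfloor\omega/(r+1)\rfloor$ light derivatives lies in $L_p$.
So $\Lambda$ and a subspace of $L_p$ are powers of the same space, namely the span of $1$ and
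the light derivatives, and the ratio of the exponents is at most $8(r+1)$.
By additivity and monotonicity,
\begin{equation}\label{Eq:pack}
   [\Lambda,\ \dotsc\,]\ \leq\ 8(r+1)\,[L_p,\ \dotsc\,]
\end{equation}
for any choice of the remaining entries.

We next express the derivatives at level $p{+}1$ through those at level $p$.
Let $\be_b$ be the unit multi-index in position $b$, and put $\be:=\be_{p+1}$, so that $|\be|=1$.
By~\eqref{Eq:Cramer}, $Q_{p+2}=T^0T^{\be}$.
In particular $T^{\be}\neq0$, and we may set $t_\beta:=T^\beta/T^{\be}$ for $\beta\neq0$.
For $b\geq p+2$ we have
\[
    \delta'_b\ =\ \delta_b-t_{\be_b}\,\delta_{p+1}\,,
\]
since the two sides agree on every component of $\Phi_{p+1}$.
Hence $\delta'_bT^0=0$ and
\begin{align*}
   \delta'_bT^{\be}&\ =\ T^{\be}\,(t_{\be+\be_b}-t_{\be_b}t_{2\be})\,,\\
   \delta'_bt_\beta&\ =\ t_{\beta+\be_b}-t_\beta\,t_{\be+\be_b}-t_{\be_b}t_{\beta+\be}
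                        +t_{\be_b}t_\beta\,t_{2\be}\,.
\end{align*}
Call $|\beta|-1\geq0$ the {\sl excess} of $t_\beta$.
These formulas show that, in each term, $\delta'_b$ raises the total excess by exactly
$|\be_b|=\lambda|\be_b|_{p+1}$ and raises the number of factors $t_\beta$ by at most two.
So $T_{p+1}^\alpha$ is $T^0T^{\be}$ times a linear combination of products of at most
$2\ord\alpha$ factors $t_\beta$, each product having total excess $\lambda|\alpha|_{p+1}$.

It follows that every element of $L_{p+1}$ is a linear combination of terms
\[
   (T^0T^{\be})^f\,t_{\beta_1}\dotsb t_{\beta_j}\qquad\mbox{with}\quad
   f\leq\omega\,,\quad j\leq2\omega\,,\quad\sum_i(|\beta_i|-1)\leq\lambda\omega\,.
\]
Multiplying such a term by $(T^{\be})^{\lfloor2\omega\rfloor}$ turns it into a product of at
most $4\omega$ derivatives $T^\beta$.
The product of its light factors, which include all copies of $T^0$ and $T^{\be}$, lies in
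$\Lambda$.
A heavy factor satisfies $|\beta|\leq\lambda(|\beta|-1)$.
So the heavy factors have total weight at most $\lambda^2\omega=\omega_p$, and their product
lies in $L_p$.
We have shown that
\[
    (T^{\be})^{\lfloor2\omega\rfloor}\,L_{p+1}\ \subset\ \Lambda\,L_p\,.
\]
Together with $P_{p+1}\subset L_p$, this gives
\begin{align*}
  I_{p+1}&\ \leq\ [P_1,\dotsc,P_p,\ L_p,\ (N{-}p{-}1)*(\Lambda L_p)]\\
   &\ =\ \sum_j\tbinom{N-p-1}{j}\,[P_1,\dotsc,P_p,\ j*\Lambda,\ (N{-}p{-}j)*L_p]\,.
\end{align*}

The space $\Lambda$ consists of the polynomials of degree at most $4\omega$ in $\ell$ fixed
functions.
More than $\ell$ general polynomials in $\ell$ variables have no common zero, so the terms with
$j>\ell$ vanish.
By~\eqref{Eq:pack}, the remaining terms sum to at most
\[
   \sum_{j=0}^{\ell}\bigl(8(r{+}1)N\bigr)^j\,I_p\ \leq\ \bigl(1+8(r{+}1)N\bigr)^\ell\,I_p\,.
\]
The lemma now follows from~\eqref{Eq:light}.\qed

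\subsection{Proof of Lemma~\ref{L:base}}\label{S:base}

Let $U$ be the span of $1$, $s$, and all $z_{i,j}^{\pm1}$.
The product $\Pi$ of the $z_{i,j}$ has degree $k+n-1\leq2k$, so $\Pi U$ consists of polynomials
of degree at most $2k+1$.
By B\'ezout's Theorem, $[N*U]\leq(2k+1)^{k+1}$.
We have $P_1\subset U^2$ and $P_2\subset U^{kd}$, which settles the case $k=1$.

Let $k\geq2$ and put $\kappa:=kd+k+2\leq 4kd$.
Partial derivatives in the coordinates of $\R^N$ send $U^a$ to $U^{a+1}$.
Those of $F$ lie in $U^{kd}$, and those of the $y_b$ lie in $U$.
Hence $Q_3\in U^\kappa$, and by~\eqref{Eq:Cramer} the derivation $Q_3\delta_{2,b}$ sends
$U^a$ to $U^{a+\kappa}$.
The quotient rule and induction on $\ord\beta$ give
\[
    Q_3^{2\ord\beta}\,T_2^\beta\ \in\ U^{(2\ord\beta+1)\kappa}\,.
\]
Put $w:=\lfloor\omega_2\rfloor$.
Each of the products spanning $L_2$ has at most $w$ factors, whose orders sum to at most $w$.
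So $Q_3^{2w}L_2\subset U^{3w\kappa}$, and
\[
    I_2\ \leq\ 2\cdot kd\cdot(3w\kappa)^{k-1}\,[N*U]
     \ \leq\ 2kd\,(12kd\,\omega_2)^{k-1}(2k+1)^{k+1}\,.
\]
This completes the proof.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:universal}}

Suppose that the given system has $n$ variables and that $M\geq1$.
Divide by one monomial and call the others $z_1,\dotsc,z_N$.
Their exponents span $\R^n$, because there is a non-degenerate solution.
So the system is equivalent to the following one on $\R^N_>$, in which the vectors
$\alpha^{(\nu)}$ form a basis of the linear relations among the exponents:
\[
   c_{i,0}+\sum_{j=1}^N c_{i,j}z_j=0\quad(1\leq i\leq n)\,,\qquad
   \sum_{j=1}^N\alpha^{(\nu)}_j\log z_j=0\quad(1\leq\nu\leq N{-}n)\,.
\]
In the first $n$ equations, replace $z_j$ by $\epsilon^{-1}\log(1+\epsilon z_j)$.
As $\epsilon\to0$, this function tends to $z_j$ in the $C^1$ topology on compact sets.
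So for small $\epsilon>0$ the new system has at least $M$ non-degenerate solutions.

Introduce positive variables $z'_j$ together with the equations
\begin{equation}\label{Eq:trinomials}
    1+\epsilon z_j-z'_j\ =\ 0\qquad\mbox{for }j=1,\dotsc,N\,.
\end{equation}
The previous $N$ equations become affine-linear in $(\log z,\log z')\in\R^{2N}$, and they are
independent because the solutions are non-degenerate.
Parametrize their solution space affinely by $(\log x_1,\dotsc,\log x_N)$.
Each $z_j$ and each $z'_j$ is then a positive multiple of a monomial in $x$.
Thus~\eqref{Eq:trinomials} is a system of $N$ trinomials with real exponents that has at least
$M$ non-degenerate positive solutions.
These solutions survive when the $2N$ exponents are moved slightly to distinct non-zero rational
vectors.
Replacing each $x_i$ by a suitable power makes the exponents integers.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
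\end{document}
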